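\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\twist}{twist}
\DeclareMathOperator{\Hyp}{Hyp}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\I}{i}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\PML}{\mathcal{PML}}
\newcommand{\bnu}{{\overline\nu}}
\newcommand{\vnu}{{\boldsymbol\nu}}
\newcommand{\emul}{\stackrel{{}_\ast}{\asymp}}
\newcommand{\gmul}{\stackrel{{}_\ast}{\succ}}
\newcommand{\ep}{\epsilon}

\begin{document}

\title[Simplices and continua as limit sets]
{Simplices and continua as limit sets of Teichm\"uller geodesics}
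\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the limit set in the Thurston boundary of a Teichm\"uller ray whose vertical foliation $\nu$ is minimal. On every surface of complexity $\xi\ge2$ we find rays that accumulate on the whole simplex of measures on $\nu$, where the simplex may have any dimension up to the optimal value $\xi-1$. This can be arranged for all rays directed by $\nu$ at once, except when the dimension is $\xi-1$ and the genus is at least three, in which case we prove that it is impossible. We also show that every finite-dimensional continuum is homeomorphic to the limit set of a ray with minimal vertical foliation.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine how large the limit set of a Teichm\"uller ray in the Thurston boundary can be, and which topological spaces arise as such limit sets.

Let $S$ be an oriented surface of genus $g$ with $b$ punctures and complexity $\xi=3g-3+b\ge2$. A point $X\in\T(S)$ and a measured lamination $\bnu$ with support $\nu$ determine a Teichm\"uller ray from $X$ with vertical foliation $\bnu$. We write $\Lambda(X,\bnu)\subset\PML(S)$ for its limit set. If $\nu$ is minimal and filling, this set lies in the simplex $\Delta(\nu)$ of projective measures on $\nu$. The vertices of $\Delta(\nu)$ are the ergodic measures, which we always count up to scale. There are at most $\xi$ of them.

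Leininger, Lenzhen and Rafi \cite{LLR} constructed laminations on the five-times punctured sphere for which $\Delta(\nu)$ is an interval and $\Lambda(X,\bnu)=\Delta(\nu)$ for all $X$ and $\bnu$. Our first result extends this to all surfaces and all dimensions.

\begin{theorem}\label{Thm:simplex}
For each $2\le m\le\xi$ there is a minimal filling lamination $\nu$ on $S$ with exactly $m$ ergodic measures such that
\[
\Lambda(X,\bnu)=\Delta(\nu)
\]
for every $X\in\T(S)$ and every measure $\bnu$ on $\nu$ with at most two ergodic components. If $m<\xi$ or $g\le2$, the equality holds for every $X$ and every measure $\bnu$ on $\nu$.
\end{theorem}

The case left out of the last sentence cannot be added.

\begin{theorem}\label{Thm:rigid}
Let $\nu$ be any minimal filling lamination with $\xi$ ergodic measures, let $[\bnu]$ lie in the interior of $\Delta(\nu)$, and let $X\in\T(S)$.
\begin{enumerate}
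\item If $\xi=2$, then $\Lambda(X,\bnu)=\Delta(\nu)$.
\item If $g\ge3$, then $\Lambda(X,\bnu)\subset\partial\Delta(\nu)$.
\end{enumerate}
\end{theorem}

Thus a minimal filling lamination with $m$ ergodic measures, all of whose rays accumulate on the whole simplex, exists if and only if $m<\xi$ or $g\le2$. Part (1) shows that, for non-ergodic measures, the conclusion of \cite{LLR} requires neither their particular laminations nor any growth condition.

We turn to the shape of the limit set. It is always a \emph{continuum}, that is, a nonempty compact connected metrizable space.

\begin{theorem}\label{Thm:continuum}
Let $K\subset\RR^d$ be a continuum, $d\ge1$, and let $S$ be closed of genus $g\ge2d+1$. There is a ray in $\T(S)$, with minimal filling vertical lamination $\nu$, whose limit set is the image of $K$ under a projective embedding into $\Delta(\nu)$.
\end{theorem}

Along this ray the surface is close to a union of $g$ tori of the same shape. Each torus contributes to hyperbolic length in proportion to the square root of its area. Two tori can slowly exchange area, and the sum of the two square roots then traces out one coordinate of a point moving near $K$.

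Every finite-dimensional compact metric space embeds in some $\RR^d$. Together with the upper bound in Lemma~\ref{Lem:contained}, the theorems therefore give the following.

\begin{corollary}
The largest dimension of the limit set of a Teichm\"uller ray in $\T(S)$ is $\xi-1$. A space is homeomorphic to the limit set of a ray in the Teichm\"uller space of some finite type surface if and only if it is a finite-dimensional continuum.
\end{corollary}

For example, the pseudo-arc, the solenoids and the Menger curve are limit sets. We do not determine the least complexity needed for a given continuum. When $g\ge3$ and $m=\xi$, we also leave open how many ergodic components $\bnu$ can have if $\Lambda(X,\bnu)=\Delta(\nu)$.

\subsection*{History and related results}
Masur \cite{Mas82} proved that rays with uniquely ergodic or Strebel vertical foliation converge, and Lenzhen \cite{Len} found the first ray that does not. Minimal foliations whose rays accumulate on an interval are due to \cite{LLR} and to Chaika, Masur and Wolf \cite{CMW}. Brock, Leininger, Modami and Rafi \cite{BLMR} treated minimal laminations with up to $\xi$ ergodic measures. Their limit sets are circles in the $1$--skeleton of $\Delta(\nu)$. Lenzhen, Modami and Rafi \cite{LMR} obtained a simplex of dimension $g-1$ in genus $g$, using a foliation that is not minimal. Theorem~\ref{Thm:simplex} raises this to $3g-4$. As far as we know, the limit sets previously computed for minimal foliations are points, arcs and circles. In a different compactification, the hierarchically hyperbolic one, Mousley \cite{Mou} realized limit sets prescribed by paths in a triangle.

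Several of our tools come from earlier work. The twisting in Section~\ref{Sec:minimal} is a variant of Gabai's construction of laminations with $\xi$ ergodic measures \cite{Gab}; see also \cite{BCH}. The separation of ergodic components in a geometric limit, used in Section~\ref{Sec:thin}, goes back to Masur \cite{Mas92}, Lenzhen and Masur \cite{LM}, and McMullen \cite{McM}. Slit tori with matched continued fractions are used in \cite{Len,LMR}. The twists in Section~\ref{Sec:ray} follow Penner's pattern \cite{Pen}, and the recutting there is a form of the staircase move of \cite{DU}.

\subsection*{Notation}
We write $\Hyp_X(\gamma)$ for hyperbolic length, $\Hyp_t(\gamma)$ for the length at time $t$ on a ray, and $|\gamma|$ for flat length. The Dehn twist about $\alpha$ is $T_\alpha$. For positive quantities, $a\emul b$ means that $a/b$ is bounded above and below, $a\gmul b$ that it is bounded below, and $a\sim b$ that it tends to $1$.

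\section{Background}

\subsection{Teichm\"uller rays}
We identify measured foliations with measured laminations. By \cite{HM}, there is a unique quadratic differential $q$ on $X$ with vertical foliation $\bnu$, and it depends continuously on $(X,\bnu)$. Multiplying horizontal lengths by $e^t$ and vertical lengths by $e^{-t}$ gives $(X_t,q_t)$. We identify the surfaces $X_t$ by these maps, so flat area does not depend on $t$. If $H$ is the horizontal foliation of $q$, the horizontal and vertical lengths of $\gamma\in\ML(S)$ are
\[
h_t(\gamma)=e^t\I(\gamma,\bnu),\qquad v_t(\gamma)=e^{-t}\I(\gamma,H).
\]
They vanish together only if $\gamma=0$.

A sequence $X_n$ converges to $[\mu]\in\PML(S)$ if $s_n\Hyp_{X_n}\to\I(\mu,\cdot)$ for some $s_n\to0$, on curves or equivalently on $\ML(S)$. The inequality $\Hyp^2\le2\pi|\chi(S)|\Ext$ gives, for each fixed curve $\gamma$,
\begin{equation}\label{Eq:growth}
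\Hyp_t(\gamma)=O(e^t),\qquad \Hyp_t(\bnu)=O(e^{-t}).
\end{equation}
The next lemma is well known when $\nu$ is minimal and filling.

\begin{lemma}\label{Lem:contained}
Let $\nu^+$ be the union of $\nu$ with the boundaries of the subsurfaces filled by its minimal components. Then $\Lambda(X,\bnu)$ is a continuum in $\Delta(\nu^+)$. In particular its dimension is at most $\xi-1$.
\end{lemma}

\begin{proof}
The limit set is a nested intersection of continua. Let $[\mu]$ belong to it. By \eqref{Eq:growth}, $\I(\mu,\bnu)=0$. A curve $\gamma$ with $\I(\gamma,\bnu)=0$ is homotopic into a small neighborhood $N$ of the graph of vertical saddle connections. This graph shrinks by the factor $e^{-t}$ and keeps its angles, so a rescaled copy of $N$ embeds in $X_t$. By the Schwarz lemma $\Hyp_t(\gamma)$ is bounded, and hence $\I(\mu,\gamma)=0$. Since $\mu$ crosses neither $\nu$ nor any curve disjoint from $\nu$, it is supported on $\nu^+$. Finally, a lamination has at most $\xi$ ergodic measures, as one sees by applying \cite[Theorem C]{LM} to its minimal components.
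\end{proof}

\subsection{Flat cylinders}
Let $C_\alpha$ be the maximal flat cylinder with core $\alpha$. If two cylinders meet at an angle $\theta\ne0$, put $|\gamma\times\alpha|=|\gamma||\alpha|\sin\theta$. This number does not depend on $t$. Each crossing of the cores gives one parallelogram in $C_\gamma\cap C_\alpha$, so
\begin{equation}\label{Eq:cross}
\I(\gamma,\alpha)=|\gamma\times\alpha|\,\frac{\area(C_\gamma\cap C_\alpha)}{\area(C_\gamma)\area(C_\alpha)}.
\end{equation}
A segment crossing $C_\alpha$ \emph{makes $N$ turns} if its projection to the direction of the core has length $N|\alpha|$. If $C_\alpha$ has modulus $M$, a horizontal crossing makes $Mh(\alpha)/v(\alpha)$ turns. A crossing of vertical length $y$ differs from a horizontal one by $y/v(\alpha)$ times the core vector. Hence a crossing contained in a flat geodesic $\gamma$ satisfies
\begin{equation}\label{Eq:turns}
\Big|N-M\frac{h(\alpha)}{v(\alpha)}\Big|\le\frac{v(\gamma)}{v(\alpha)}.
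\end{equation}
Let $\rho$ be the ratio of the hyperbolic length element to the flat one. Integrals are taken with respect to flat area. By the Cauchy--Schwarz inequality,
\begin{equation}\label{Eq:CS}
\int_E\rho\le\Big(\area(E)\int_E\rho^2\Big)^{1/2}\le\sqrt{2\pi|\chi(S)|\area(E)}.
\end{equation}

The standard collar of a short geodesic of length $\ell$ is conformally the annulus $\{z\in\mathbb C/\mathbb Z:0<\operatorname{Im}z<L\}$, with $L=\pi/\ell-O(1)$. The \emph{depth} $d(z)$ is the Euclidean distance from $z$ to its boundary. We need the following additive form of an estimate of Minsky \cite{Min92}.

\begin{lemma}\label{Lem:neck}
Suppose that $q$ has bounded area. Let $\ell=\Hyp_X(\alpha)$, and let $M\ge0$ be the modulus of $C_\alpha$.
\begin{enumerate}
\item $M\le\pi/\ell\le M+O\big(1+\log^+(1/|\alpha|)\big)$.
\item For $D\ge2$, the points of the collar that have depth at least $D$ and lie outside $C_\alpha$ have area $O(e^{-2\pi D})+o(1)$ as $\ell\to0$.
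\end{enumerate}
\end{lemma}

\begin{proof}
The first inequality is the Schwarz lemma, and for the rest we may assume that $\ell$ is small. Write $q=\phi(z)\,dz^2$ on the collar, and let $\phi_0$ be the constant Fourier coefficient of $\phi$. The area bound gives $\phi_0=O(1/L)$. Estimating the other coefficients near the two ends gives
\[
\phi(z)=\phi_0+O(e^{-2\pi d(z)})\qquad\text{for }d(z)\ge2.
\]
Let $D_0$ be a large constant multiple of $1+\log^+(1/|\phi_0|)$. On $\{d\ge D_0/2\}$ we then have $|\phi/\phi_0-1|\le\frac1{100}e^{-2\pi(d-D_0/2)}$. So the primitive of $\sqrt\phi$, divided by its period, is injective there and within distance $1$ of a translation. It follows that $C_\alpha\supset\{d\ge D_0\}$ and $M\ge L-2D_0$.

The middle circle gives $|\alpha|^2\le|\phi_0|+O(e^{-\pi L})$. Thus either $|\phi_0|\ge|\alpha|^2/2$ or $L=O(1+\log^+(1/|\alpha|))$, and (1) follows in both cases. The area in (2) is at most $2|\phi_0|\min(D_0,L)+O(e^{-2\pi D})$, and the first term tends to $0$.
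\end{proof}

\subsection{Twisting and hyperbolic length}
If $\gamma$ crosses $\alpha$, take crossing lifts of their hyperbolic geodesics and project the first orthogonally to the second. The length of the projection, divided by $\Hyp_X(\alpha)$, is $\twist_\alpha(X,\gamma)$. It is well defined up to a bounded error. A multitwist containing the factor $T_\alpha^n$ changes its signed version by $n+O(1)$; see \cite[\S3]{Min96}.

\begin{theorem}\label{Thm:known}
There is $\ep_0>0$ such that the following hold, with constants depending only on $S$.
\begin{enumerate}
\item \textup{(Choi--Rafi--Series \cite[Lemma 7.2]{CRS})} If all curves of a pants decomposition $P$ have length at most $\ep_0$, then for every curve $\gamma$ not in $P$,
\[
\Hyp_X(\gamma)=\sum_{\alpha\in P}\I(\gamma,\alpha)\Big[2\log\frac1{\Hyp_X(\alpha)}+\Hyp_X(\alpha)\twist_\alpha(X,\gamma)+O(1)\Big].
\]
\item \textup{(Rafi \cite[\S4]{Raf})} If $\Hyp_X(\alpha)\le\ep_0$ and the flat geodesic $\gamma$ makes $N$ turns in a crossing of $C_\alpha$, then $\twist_\alpha(X,\gamma)=N+O(1/\Hyp_X(\alpha))$.
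\end{enumerate}
\end{theorem}

Combining this with \eqref{Eq:turns} and Lemma~\ref{Lem:neck}(1), we get:

\begin{corollary}\label{Cor:pants}
Consider a sequence of quadratic differentials of bounded area, and of pants decompositions $\{\alpha_l\}$ not containing $\gamma$. Suppose that the moduli $M_l$ of the cylinders $C_{\alpha_l}$ tend to infinity, that $\log(1/|\alpha_l|)=o(M_l)$, and that $v(\gamma)/v(\alpha_l)$ is bounded. Then
\[
\Hyp(\gamma)\sim\sum_l\I(\gamma,\alpha_l)\Big[2\log M_l+\pi\frac{h(\alpha_l)}{v(\alpha_l)}\Big].
\]
\end{corollary}

\section{Minimal laminations}\label{Sec:minimal}

We obtain the laminations of Theorem~\ref{Thm:simplex} as generic points of a space of tuples.

\subsection{Weighted multicurves}
Let $Z_m\subset\ML(S)^m$ be the closure of the set of tuples $(w_1\alpha_1,\dots,w_m\alpha_m)$, where the $\alpha_j$ are distinct disjoint curves and $w_j>0$. The entries of $\vnu=(\bnu_1,\dots,\bnu_m)\in Z_m$ do not cross each other. So $c\cdot\vnu=\sum c_j\bnu_j$ is defined for $c\in\RR^m_{\ge0}$, and it is continuous in $(c,\vnu)$. We use the standard fact \cite{FLP} that, for disjoint curves $\alpha_l$ and integers $n_l\ge0$ with $n_l/N\to a_l$,
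\begin{equation}\label{Eq:twistlimit}
\frac1N\Big(\prod_lT_{\alpha_l}^{n_l}\Big)(\beta)\longrightarrow\sum_la_l\I(\beta,\alpha_l)\,\alpha_l\qquad(N\to\infty).
\end{equation}

Let $P=(\alpha_1,\dots,\alpha_\xi)$ be a numbered pants decomposition. Two of its curves are \emph{adjacent} if they lie on a common pair of pants. A curve is \emph{dual} to $\alpha_l$ if it crosses $\alpha_l$ and no other curve of $P$. Duals of non-adjacent curves are disjoint. A \emph{move} replaces $\alpha_l$ by a dual curve, keeping its number.

\begin{lemma}\label{Lem:type}
If $P'$ is obtained from $P$ by moves, every weighting of $P$ is a limit of weighted pants decompositions in the mapping class group orbit of $P'$.
\end{lemma}

\begin{proof}
For a single move at $\alpha_l$, use $T_{\alpha_l}^n(P')$ and \eqref{Eq:twistlimit}. The closure of a weighted orbit is invariant under mapping classes, so the general case follows by induction.
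\end{proof}

\begin{lemma}\label{Lem:add}
If $i\ne j$ and $a,b\ge0$, then replacing $\bnu_i$ by $a\bnu_i+b\bnu_j$ maps $Z_\xi$ into itself.
\end{lemma}

\begin{proof}
By continuity it suffices to treat a weighted pants decomposition and $a,b>0$. If $\alpha_i$ and $\alpha_j$ are not adjacent, take a shortest chain of pants joining them. A suitable move at the curve between the first two pants shortens the chain. By Lemma~\ref{Lem:type} we may therefore assume that $\alpha_i$ and $\alpha_j$ are adjacent.

Replace $\alpha_j$ by a dual curve $\beta_j$, and in the resulting decomposition replace $\alpha_i$ by a dual curve $\beta_i$. The curves $\alpha_j$ and $\beta_j$ fill a subsurface having $\alpha_i$ in its boundary. As $\beta_i$ crosses $\alpha_i$ but not $\beta_j$, it crosses $\alpha_j$. Now apply $T_{\alpha_i}^{n_i}T_{\alpha_j}^{n_j}$, which fixes the other curves. By \eqref{Eq:twistlimit}, the images of $\beta_i/N$ and $\beta_j/N$ converge to
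\[
a_i\I(\beta_i,\alpha_i)\alpha_i+a_j\I(\beta_i,\alpha_j)\alpha_j
\qquad\text{and}\qquad a_j\I(\beta_j,\alpha_j)\alpha_j.
\]
Choose $a_i,a_j>0$ to make the first limit the required combination, and rescale the second.
\end{proof}

\subsection{Generic tuples}
Fix $2\le m\le\xi$. Let $Z\subset Z_m$ be the open set on which the functions $\I(\bnu_j,\cdot)$ are linearly independent. It is a nonempty locally compact space, hence a Baire space. Let $\Sigma\subset\RR^m$ be the simplex of probability vectors, and fix a metric on the Thurston compactification. Call a tuple \emph{full on $P$} if each entry is a combination of all the curves of $P$ with positive coefficients. Lemma~\ref{Lem:add} has two consequences.
\begin{enumerate}
\item[(A)] For $\vnu\in Z$ and $p\in\Sigma$, the $\xi$--tuple $(\bnu_1,\dots,\bnu_m,p\cdot\vnu,\dots,p\cdot\vnu)$ is a limit of weighted pants decompositions.
\item[(B)] The first $m$ entries of a weighted pants decomposition $P$ form a limit of tuples in $Z$ that are full on $P$.
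\end{enumerate}
For (A), extend multicurves approximating $\vnu$ to pants decompositions and overwrite the added entries. For (B), add small multiples of all the curves to the first entry, and then a small multiple of the first entry to the others.

\begin{lemma}\label{Lem:generic}
For a residual set of $\vnu\in Z$, the entries of $\vnu$ are exactly the ergodic measures of a minimal filling lamination.
\end{lemma}

\begin{proof}
For a curve $\delta$, consider the condition that every $\bnu_j$ crosses $\delta$. It is open, and it holds for tuples that are full on a pants decomposition not containing $\delta$. These are dense by (A), (B) and \eqref{Eq:twistlimit}.

For $k\ge1$, consider the condition that every $[\mu]$ with $\I(\mu,\sum\bnu_j)=0$ has distance less than $1/k$ from the simplex spanned by $\vnu$. It is open because $\PML(S)$ is compact. For a tuple that is full on $P$, these $\mu$ are the combinations of the curves of $P$. So the condition is dense by (A) and (B).

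Suppose that all these conditions hold. Since $\bnu_1$ crosses every curve, its support $\nu$ is minimal and filling. The other $\bnu_j$ are then measures on $\nu$, and they span $\Delta(\nu)$ together with $\bnu_1$. Being independent, they are its vertices.
\end{proof}

\subsection{Approaching a prescribed measure}
For each open face $F$ of $\Sigma$, choose a countable base of compact neighborhoods $\Omega$ in $\T(S)\times F$. For such an $\Omega$, an interior rational point $p\in\Sigma$ and $k\ge1$, define $U(\Omega,p,k)\subset Z$ as follows. A tuple $\vnu$ belongs to it if, for every $(X,c)\in\Omega$, the ray from $X$ directed by $c\cdot\vnu$ has a point at distance less than $1/k$ from $[p\cdot\vnu]$. This set is open, by continuity of the rays and compactness of $\Omega$.

\begin{proposition}\label{Prop:dense}
Let $X^0\in\T(S)$, and let $c^0\in\Sigma$ have support $J$. Assume that $m<\xi$, or $|J|\le2$, or $g\le2$. For all $\vnu\in Z$, $p$ and $k$, there is $\Omega\ni(X^0,c^0)$ such that $\vnu$ lies in the closure of $U(\Omega,p,k)$.
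\end{proposition}

\begin{proof}
To \emph{lengthen} a curve $\alpha_l$ of a weighted pants decomposition, apply $T_{\alpha_l}^nT_\beta$, where $\beta$ is dual to $\alpha_l$, and divide $w_l$ by $n\I(T_\beta\alpha_l,\alpha_l)$. This preserves adjacency and fixes the other curves. As $n\to\infty$, the new weight tends to $0$ and the new tuple tends to the old one. Pairwise non-adjacent curves can be lengthened simultaneously.

\medskip\noindent\textbf{Case 1.} $m<\xi$.
Take an approximation $P$ as in (A), and lengthen $\alpha_\xi$ until $[\alpha_1+\dots+\alpha_\xi]$ is close to $[p\cdot\vnu]$. By (B), pass to a nearby tuple $\vnu'$ that is full on $P$. Every ray directed by some $c\cdot\vnu'$ is a Strebel ray with core curves $P$. It converges to $[\alpha_1+\dots+\alpha_\xi]$, by \cite{Mas82} or Corollary~\ref{Cor:pants}. Hence $\vnu'\in U(\Omega,p,k)$ for every $\Omega$.

\medskip\noindent\textbf{Case 2.} $m=\xi$.
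We first approximate $\vnu$ by a weighted pants decomposition $(w_l\alpha_l)$ for which $J=J_0\sqcup J_1$, where $J_0\ne\emptyset$ and neither part contains two adjacent curves. This is automatic if $|J|\le2$. If $g\le2$, there is a pants decomposition whose dual graph is a path with a loop at $g$ of its ends. Its curves can be listed so that only consecutive ones are adjacent, and we split $J$ by parity in this list. Any two pants decompositions are related by moves \cite{HT}, so Lemma~\ref{Lem:type} gives the approximation.

Lengthen the curves in $J_0$ simultaneously, at rates that make the products $p_lw_l$ asymptotically equal, and adjust their weights slightly to make them equal. Then lengthen the curves outside $J$, one at a time. Fix $j\in J_0$. We have arranged that $\lambda_l=p_lw_l/(p_jw_j)$ satisfies
\[
\lambda_l=1\ \ (l\in J_0),\qquad \lambda_l>1\ \ (l\in J_1),\qquad 0<\lambda_l<1\ \ (l\notin J).
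\]

This weighted pants decomposition is now fixed. For $l\in J_1$, choose a dual curve $\beta_l$ and let $n_l=\lfloor a_lN\rfloor$, with $a_l>0$ to be determined. Replace the $l$th entry by
\[
\frac{w_l}{n_l\I(\beta_l,\alpha_l)}\,T_{\alpha_l}^{n_l}(\beta_l).
\]
Then add $\sum_{l\notin J}N^{\lambda_l-1}\alpha_l$ to the $j$th entry. The resulting tuples $\vnu^N$ converge to $(w_l\alpha_l)$, and by Lemma~\ref{Lem:add} they lie in $Z$ for large $N$.

Let $(X,c)\in\Omega$. All estimates below are uniform on $\Omega$. The differentials $q^N$ on $X$ with vertical foliation $c\cdot\vnu^N$ converge to the Strebel differential $q$ of $\sum_{l\in J}c_lw_l\alpha_l$. Let $H$ be the horizontal foliation of $q$, and put $v_l=\I(\alpha_l,H)>0$. For $l\notin J_1$, the curve $\alpha_l$ has a vertical cylinder in $q^N$ whose width is its coefficient in $c\cdot\vnu^N$. For $l\in J_1$, compact subcylinders of its cylinder in $q$ persist in $q^N$. So it has a cylinder of area $\emul1$ in $q^N$, and its horizontal length is $c_lw_l/n_l$.

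Consider the time $t$ given by $e^{2t}=N\log N$. At this time $|\alpha_l|\gmul e^{-t}$ and
\[
M_l=N^{\min(\lambda_l,1)+o(1)},\qquad
\frac{h_t(\alpha_l)}{v_t(\alpha_l)}\sim\frac{c_lw_l}{a_lv_l}\log N\quad(l\in J_1),
\]
while $h_t(\alpha_l)=0$ for $l\notin J_1$. By Corollary~\ref{Cor:pants}, the length functions $\Hyp_t/(2\log N)$ converge to intersection number with
\begin{equation}\label{Eq:target}
\sum_{l\notin J_1}\lambda_l\alpha_l+\sum_{l\in J_1}\Big(1+\frac{\pi c_lw_l}{2a_lv_l}\Big)\alpha_l.
\end{equation}
Choose $a_l$ so that the coefficient in parentheses equals $\lambda_l$ at $(X^0,c^0)$. At that point \eqref{Eq:target} is a multiple of $\sum p_lw_l\alpha_l$.

It remains to choose $\Omega$ independently of the approximation. For $\vnu'\in Z$, let $H'$ be the horizontal foliation determined by $X$ and $c\cdot\vnu'$. For $l\in J$, the function $c_l/\I(\bnu_l',H')$ is positive and continuous at $(X^0,c^0,\vnu)$. Given $\eta>0$, choose $\Omega$ and a neighborhood of $\vnu$ on whose product these functions vary by a factor of at most $1+\eta$. If $(w_l\alpha_l)$ lies in that neighborhood, then throughout $\Omega$ the lamination \eqref{Eq:target} is a multiple of $\sum(1+\eta_l)p_lw_l\alpha_l$ with $|\eta_l|\le\eta$. Taking $\eta$ small in terms of $\vnu,p,k$, we get $\vnu^N\in U(\Omega,p,k)$ for every sufficiently good approximation and all large $N$.
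\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:simplex}]
The frontier of an open set is nowhere dense. So we can choose $\vnu$ as in Lemma~\ref{Lem:generic} that lies on the frontier of none of the countably many sets $U(\Omega,p,k)$. Let $\nu$ be its support. By Proposition~\ref{Prop:dense}, each ray named in the theorem comes within $1/k$ of $[p\cdot\vnu]$, for all $p$ and $k$. Its limit set is therefore dense in $\Delta(\nu)$, and equals $\Delta(\nu)$ by Lemma~\ref{Lem:contained}.
\end{proof}

\section{Ergodic measures and short curves}\label{Sec:thin}

In this section $\nu$ is minimal and filling with $\xi$ ergodic measures, and $\bnu=\bnu_1+\dots+\bnu_\xi$ is a sum of nonzero multiples of them, scaled so that $q$ has area one. By the ergodic theorem, $S$ splits up to a null set into sets $G_1,\dots,G_\xi$ of generic points. Each $G_j$ is a union of vertical leaves, and area restricted to $G_j$ is the product of $\bnu_j$ with vertical length. Put $A_j=\area(G_j)>0$. The closed geodesics of a cylinder $C_\gamma$ are transverse to the vertical foliation, and averaging over them gives
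\begin{equation}\label{Eq:fraction}
\I(\gamma,\bnu_j)=h_0(\gamma)\,\frac{\area(C_\gamma\cap G_j)}{\area(C_\gamma)}.
\end{equation}

\begin{lemma}\label{Lem:square}
Let $t_n\to\infty$, and let $D_n$ be an embedded $q_{t_n}$--square of fixed size with horizontal and vertical sides. Along a subsequence, $\area(D_n\setminus G_j)\to0$ for some $j$.
\end{lemma}

\begin{proof}
Choose a function $f$, continuous on the closed surface, whose means on the sets $G_j$ are distinct. Let $f_n(x)$ be the mean of $f$ on the vertical segment centered at $x$ whose $q_{t_n}$--length is half the side of $D_n$. The $q_0$--lengths of these segments tend to infinity, so on $G_j$ the functions $f_n$ converge in measure to the mean of $f$ on $G_j$. By Fubini's theorem, this convergence in measure also holds on some horizontal cross-sections of the middle halves of the squares $D_n$.

The segments centered on one cross-section are within $q_0$--distance $O(e^{-t_n})$ of each other. So $f_n$ varies by $o(1)$ along it, and all but $o(1)$ of its length lies in a single $G_j$. The lemma follows because $G_j$ is a union of vertical leaves.
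\end{proof}

Given $t_n\to\infty$, pass to a subsequence along which $X_{t_n}$ converges in the Deligne--Mumford compactification, and let $\Gamma_n$ be the multicurve being pinched. We may assume that $q_{t_n}$ converges, on compact subsets of each component $Y$ of the limit, to an integrable quadratic differential $q_Y$. We may also assume that the areas of the cylinders of the curves of $\Gamma_n$ converge. Call $Y$ \emph{heavy} if $q_Y\ne0$. Call a curve of $\Gamma_n$ \emph{heavy} if the area of its cylinder has a positive limit. The modulus of that cylinder then tends to infinity, since $|\alpha|^2\le\Ext(\alpha)\to0$.

\begin{proposition}\label{Prop:structure}
Along a further subsequence the following hold.
\begin{enumerate}
\item The multicurve $\Gamma_n$ is nonempty, and all its curves are heavy.
\item The heavy curves and components correspond bijectively to the indices $j$. The cylinder of the curve with index $j$ agrees with $G_j$ up to area $o(1)$. A compact subset of the component with index $j$ lies in $G_j$ up to area $o(1)$.
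\item Suppose that cylinders $C_n$ agree with $G_j$ up to area $o(1)$ and have modulus $\emul1$ at time $t_n$. Then $j$ is the index of a component, and the core of $C_n$ is a non-peripheral curve in that component.
\end{enumerate}
\end{proposition}

\begin{proof}
The area far out in the cusps of $X_{t_n}$ is uniformly small. Together with Lemma~\ref{Lem:neck}(2), this shows that the heavy components and cylinders account for all the area in the limit.

The regular part of a heavy component is connected and is covered by overlapping squares. By Lemma~\ref{Lem:square}, its compact subsets lie in a single $G_j$ up to area $o(1)$. A heavy cylinder is not vertical, so it has modulus $1$ at some later time. The same argument at those times shows that it too lies in a single $G_j$ up to area $o(1)$. Since every $A_j$ is positive, there are at least $\xi$ heavy curves and components.

On the other hand, $|\Gamma_n|+\sum_Y\xi(Y)=\xi$. A heavy component has $\xi(Y)\ge1$, because a thrice punctured sphere has no nonzero integrable quadratic differential. So there are exactly $\xi$ heavy curves and components, every curve of $\Gamma_n$ is heavy, and $\xi(Y)\le1$ for all $Y$. This proves (1) and (2).

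In (3), the core has extremal length $\emul1$, and hence hyperbolic length $\emul1$. It is therefore a non-peripheral curve in some component $Y$. By the Schwarz lemma, the closed flat geodesics in the middle half of $C_n$ have bounded hyperbolic length, so they stay in a compact part of $Y$. Thus $Y$ is heavy and has index $j$.
\end{proof}

We call an index \emph{thick} if it belongs to a component, and \emph{thin} otherwise.

\begin{lemma}\label{Lem:face}
Suppose that some index is thick and that $X_{t_n}\to[\sum x_j\bnu_j]$. Then $x_k=0$ for every thin index $k$.
\end{lemma}

\begin{proof}
A nonzero $q_Y$ has a cylinder that is not horizontal, since directions of cylinders are dense \cite{Mas86}. It persists in $q_{t_n}$, and its cores $\beta_n$ have bounded hyperbolic length and $v_0(\beta_n)\gmul e^{t_n}$. So along a subsequence, some curve $\delta$ from a fixed finite filling collection has $\I(\delta,\beta_n)\gmul e^{t_n}$. The collar lemma gives $\Hyp_{t_n}(\delta)\gmul e^{t_n}$. By \eqref{Eq:growth}, we may therefore assume that $e^{-t_n}\Hyp_{t_n}\to\I(\mu,\cdot)$, with $\mu=\sum x_j\bnu_j\ne0$.

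Let $C_n$ be the cylinder with thin index $k$, and let $\rho_n$ be the function $\rho$ at time $t_n$. If we remove any fixed fraction of $C_n$ at both ends, the hyperbolic area of what remains tends to $0$, by the Schwarz lemma. So \eqref{Eq:CS} gives $\int_{G_k}\rho_n\to0$.

Now fix a cylinder $C_\gamma$. The average hyperbolic length of its closed flat geodesics at time $t_n$ is
\[
(1+o(1))\,\frac{e^{t_n}h_0(\gamma)}{\area(C_\gamma)}\int_{C_\gamma}\rho_n.
\]
This bounds $\Hyp_{t_n}(\gamma)$ from above. Since $x_k\I(\gamma,\bnu_k)\le\I(\gamma,\mu)$, equations \eqref{Eq:fraction} and \eqref{Eq:CS} yield
\[
x_k\area(C_\gamma\cap G_k)\le\sqrt{2\pi|\chi(S)|\area(C_\gamma\setminus G_k)}.
\]
Apply this to $C_\gamma=C_n$ and let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:rigid}]
(1) Each index $j$ is thick for some sequence of times. Indeed, if it is thin for $t_n$, move to the later times at which its cylinders have modulus $1$ and use Proposition~\ref{Prop:structure}(3). When $\xi=2$ and $j$ is thick, the other index is thin, so $[\bnu_j]$ is a limit point by Lemma~\ref{Lem:face}. The limit set is connected and contains both endpoints of $\Delta(\nu)$.

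(2) Suppose that $X_{t_n}$ converges to an interior point $[\mu]$ of $\Delta(\nu)$. Some index is thin, so by Lemma~\ref{Lem:face} all of them are. Then $\Gamma_n=\{\alpha_1,\dots,\alpha_\xi\}$ is a pants decomposition, numbered by index. We suppress $n$ and put $h_j=h_{t_n}(\alpha_j)$ and $v_j=v_{t_n}(\alpha_j)$. These tend to $0$, and $M_j\emul(h_j+v_j)^{-2}$. As $h_0(\alpha_j)\to0$ and $\nu$ fills, we have $v_0(\alpha_j)\to\infty$.

For a fixed cylinder core $\gamma$, equations \eqref{Eq:cross} and \eqref{Eq:fraction} give $\I(\gamma,\alpha_j)/v_0(\alpha_j)\to\I(\gamma,\bnu_j)/A_j$. By Corollary~\ref{Cor:pants},
\[
\Hyp_{t_n}(\gamma)\sim e^{t_n}\sum_j\frac{L_j}{A_j}\I(\gamma,\bnu_j),\qquad L_j=2v_j\log M_j+\pi h_j.
\]
By \eqref{Eq:fraction}, a measure on $\nu$ is determined by its intersection numbers with the curves of a single $\Gamma_n$, for $n$ large. Since $[\mu]$ is interior, all the $L_j$ are therefore comparable. The inequality $v\log(1+h/v)\le h$ shows that
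\[
L_j\emul v_j\log(1/v_j)+h_j.
\]
Let $h_*=\max h_j$ and $v_*=\max v_j$. If both $h_j/h_*\to0$ and $v_j/v_*\to0$, then $L_j=o(\max_lL_l)$. So along a subsequence, each $j$ satisfies $h_j\emul h_*$ or $v_j\emul v_*$.

Some pair of pants is bounded by three distinct curves of $\Gamma_n$. Otherwise the dual graph would be a cycle, or a path with at most two loops, and we would have $g\le2$. Two of these three curves, say $\alpha_j$ and $\alpha_k$, satisfy the same alternative. In the first alternative let $s_n=t_n-\log h_*$, and in the second let $s_n=t_n+\log v_*=\log\max_lv_0(\alpha_l)$. In both cases $s_n\to\infty$. At time $s_n$ all the $\alpha_l$ have bounded flat length, and $|\alpha_j|\emul|\alpha_k|\emul1$.

At time $s_n$, then, all the moduli are bounded below, and so all the $\alpha_l$ have bounded hyperbolic length. The multicurve pinched along a subsequence of $s_n$ must be part of $\{\alpha_l\}$. The cylinders of $\alpha_j$ and $\alpha_k$ have modulus $\emul1$, so by Proposition~\ref{Prop:structure}(3) these curves lie in the two distinct components with indices $j$ and $k$. This is impossible, because they are adjacent.
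\end{proof}

\section{Growth conditions}\label{Sec:growth}

The rest of the paper proves Theorem~\ref{Thm:continuum}. We begin by choosing the twisting numbers, together with the vertical and horizontal lengths that they will produce.

After an affine change of coordinates, $K\subset(1,\sqrt2)^d$. Divide $\{1,\dots,g\}$ into $g-d$ \emph{blocks}. For $j\le d$ the $j$th block is the pair $\{2j-1,2j\}$, and the others are singletons. For $x\in(1,\sqrt2)^d$, define a positive vector $u(x)\in\RR^g$ by setting $u_i=1$ on singletons and
\begin{equation}\label{Eq:u}
u_{2j-1}^2+u_{2j}^2=1,\qquad u_{2j-1}+u_{2j}=x_j,\qquad u_{2j-1}>u_{2j}.
\end{equation}
It depends smoothly on $x$.

Choose a sequence $x_n$ in a compact subset of $(1,\sqrt2)^d$ whose accumulation set is $K$ and for which $|x_{n+1}-x_n|=o(1/n)$. To do so, take for each large $k$ a polygonal loop with sides shorter than $1/k$, based at a fixed point, whose vertices form a $1/k$--dense subset of $K$. Run through these loops in turn with steps of length $1/(n\log n)$. (If $K$ is a point, take a constant sequence.) Put
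\[
u_n=u(x_n),\qquad R_n=(n-1)!.
\]

Call $n$ \emph{exceptional} if it is a power of $2$. The reciprocals of the exceptional integers beyond $n$ sum to $O(1/n)$. For $1\le k<g$, let $\ep_{n,k}=1$ if $n$ is exceptional, or if $n$ is even and $\{k,k+1\}$ is a block. Otherwise let $\ep_{n,k}=0$. Let $f_k\in\RR^g$ have ones in places $k$ and $k+1$ and zeros elsewhere. Given integers $r_{n,i}$, set
\[
B_n=\diag(r_{n,1},\dots,r_{n,g})+\sum_k\ep_{n,k}f_kf_k^{T}.
\]
Fix a large even $n_0$, and for $n\ge n_0$ consider the recursions
\begin{equation}\label{Eq:rec}
Y_{n+1}=B_nY_n+Y_{n-1},\qquad W_{n-1}=B_nW_n+W_{n+1}.
\end{equation}
For any solutions, the numbers $E_{n,i}=Y_{n+1,i}W_{n,i}+Y_{n,i}W_{n+1,i}$ satisfy
\begin{equation}\label{Eq:exchange}
E_{n,i}-E_{n-1,i}=\sum_{k\ne i}(B_n)_{ik}\,(Y_{n,k}W_{n,i}-Y_{n,i}W_{n,k}).
\end{equation}
Since $B_n$ is symmetric, $\sum_iE_{n,i}$ is constant, and the sum over one block changes only at exceptional $n$.

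\begin{proposition}\label{Prop:sequences}
There are positive integers $r_{n,i}=n+O(1)$ and positive solutions of \eqref{Eq:rec} with
\[
Y_n=R_n\big(u_n+O(1/n)\big),\qquad W_n=\frac{u_n+o(1)}{R_{n+1}}.
\]
In particular, $E_{n,i}=u_{n,i}^2+o(1)$.
\end{proposition}

\begin{proof}
Let $Y_n=R_nu_n$ for $n=n_0-1$ and $n=n_0$. Inductively choose the integer $r_{n,i}$ so that
\[
0\le Y_{n+1,i}-R_{n+1}u_{n+1,i}<Y_{n,i}.
\]
Then $Y_{n,i}\le2R_n$, and the estimate for $Y_n$ follows. As $u_{n+1}-u_n=o(1/n)$, we get $r_{n,i}=n+O(1)$. The constant does not depend on $n_0$, so $r_{n,i}>0$ if $n_0$ is large.

For $N>n_0$, solve the second recursion backwards from $W_{N+1}=0$ and $W_{N,i}=u_{N,i}^2/Y_{N+1,i}$. The solution is positive for $n\le N$, and the following estimates are uniform in $N$. We have $\sum_iE_{n,i}=g-d$. Hence $W_n=O(1/R_{n+1})$ and
\begin{equation}\label{Eq:WE}
Y_{n+1,i}W_{n,i}=E_{n,i}+O(1/n^2).
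\end{equation}
Each term in \eqref{Eq:exchange} is $O(1/n)$. The sum of $E_{n,i}$ over a block is $1$ at $n=N$, so it is $1+O(1/n)$ for all $n\le N$.

Let $\{i,k\}$ be a block, and put $D_n=E_{n,i}-u_{n,i}^2$. If $n$ is even and not exceptional, \eqref{Eq:exchange} and \eqref{Eq:WE} give
\begin{align*}
E_{n,i}-E_{n-1,i}
&=\frac1n\Big(\frac{u_{n,k}}{u_{n,i}}E_{n,i}-\frac{u_{n,i}}{u_{n,k}}E_{n,k}\Big)+O(1/n^2)\\
&=\frac{D_n}{n\,u_{n,i}u_{n,k}}+O(1/n^2).
\end{align*}
Thus $D_{n-1}=(1-\kappa_n)D_n+\delta_n$, where $\kappa_n=1/(nu_{n,i}u_{n,k})\in[2/n,1]$ for even $n$ and $\kappa_n=0$ for odd $n$. The error $\delta_n$ is $O(1/n)$ at exceptional $n$ and $o(1/n)$ otherwise. Now $D_N=0$ and $\prod_{n<s<p}(1-\kappa_s)=O(n/p)$, so
\[
|D_n|=O\Big(\sum_{p>n}\frac np|\delta_p|\Big)=o(1).
\]
Therefore $E_{n,i}=u_{n,i}^2+o(1)$ for all $i$, and \eqref{Eq:WE} gives the estimate for $W_n$. Let $N\to\infty$ along a subsequence on which every $W_n$ converges. The limiting vectors are positive for large $n$, and hence for all $n$ by \eqref{Eq:rec}.
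\end{proof}

\section{Construction of the ray}\label{Sec:ray}

\subsection{A surface made of parallelograms}
Let $a_1,\dots,a_g$, $b_1,\dots,b_g$ and $e_1,\dots,e_{g-1}$ be the Lickorish curves on $S$. The curve $b_i$ meets each of $a_i,e_{i-1},e_i$ once, and there are no other intersections. (Terms involving $e_0$ or $e_g$ are omitted throughout.) These curves fill $S$, and the $a_i$ and $b_i$ form a basis of homology. Put $\mathcal A=\{a_i,e_k\}$ and $\mathcal B=\{b_i\}$. The intersection graph is a tree, so we can orient the curves in such a way that $\mathcal A$ always crosses $\mathcal B$ positively. Then $[e_k]=[a_k]+[a_{k+1}]$.

Assign to each curve $c$ a vector $\zeta_c\in\RR^2$, in the open first quadrant if $c\in\mathcal A$ and in the open second quadrant if $c\in\mathcal B$. The cell decomposition dual to $\mathcal A\cup\mathcal B$ has one quadrilateral for each intersection point $c\cap c'$. Realize it as the parallelogram spanned by $\zeta_c$ and $\zeta_{c'}$, with $c$ crossing the sides $\zeta_c$. This makes $S$ a translation surface, with holonomies
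\[
\hol(a_i)=\zeta_{b_i},\qquad \hol(e_k)=\zeta_{b_k}+\zeta_{b_{k+1}},\qquad \hol(b_i)=\zeta_{a_i}+\zeta_{e_{i-1}}+\zeta_{e_i}.
\]
The parallelograms along $c$ form an annulus, the \emph{strip} of $c$. Its universal cover is the region between a monotone polygonal line $\mathcal L$ of period $\hol(c)$ and the line $\mathcal L+\zeta_c=\mathcal L+\zeta_c+\hol(c)$. If $\zeta_c+\hol(c)$ is in the same open quadrant as $\zeta_c$, we can therefore \emph{recut} the strip using this vector in place of $\zeta_c$. This presents the same translation surface by a new Lickorish system, which differs from the old one by a Dehn twist about $c$. We keep the same names for its curves.

Starting with step $n_0$, perform the following steps. If $n$ is even, recut $r_{n,i}$ times along $a_i$ and $\ep_{n,k}$ times along $e_k$, and let $\alpha_{n,i}$ denote the current curve $a_i$. If $n$ is odd, recut $r_{n,i}$ times along $b_i$, and let $\alpha_{n,i}$ denote the current curve $b_i$. Between steps $n$ and $n+1$ we have $\{a_i,b_i\}=\{\alpha_{n,i},\alpha_{n+1,i}\}$. In homology,
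\begin{equation}\label{Eq:homology}
[\alpha_{n+1}]=B_n[\alpha_n]+[\alpha_{n-1}].
\end{equation}

We now choose the initial vectors so that all these steps are possible. Choose positive vertical components for which $a_i$ and $b_i$ have vertical holonomy $Y_{n_0,i}$ and $Y_{n_0-1,i}$. Before step $n$, the horizontal components of $\zeta_{a_i}$, $\zeta_{e_k}$ and $\zeta_{b_i}$ are to be, respectively,
\[
\sum_{\substack{p\ge n\\ p\text{ even}}}r_{p,i}W_{p,i},\qquad
\sum_{p\ge n}\ep_{p,k}(W_{p,k}+W_{p,k+1}),\qquad
-\sum_{\substack{p\ge n\\ p\text{ odd}}}r_{p,i}W_{p,i}.
\]
The sums converge and are nonzero, so the vectors lie in the correct quadrants. Telescoping $B_pW_p=W_{p-1}-W_{p+1}$ gives the horizontal component in
\begin{equation}\label{Eq:hol}
\hol(\alpha_{n,i})=\big((-1)^{n+1}W_{n,i},\,Y_{n,i}\big).
\end{equation}
It follows that step $n$ turns the prescribed values for $n$ into those for $n+1$. The vertical component in \eqref{Eq:hol} comes from \eqref{Eq:homology}. Let $(X,q)$ be the resulting surface, and $\bnu$ its vertical foliation.

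\begin{lemma}
The support $\nu$ of $\bnu$ is minimal and filling.
\end{lemma}

\begin{proof}
An upward vertical segment from a vertex enters a parallelogram at its bottom corner. It meets no vertex before its length reaches the least vertical component of the $\zeta_c$. Every strip is recut infinitely often, so these components all tend to infinity. Hence there is no vertical saddle connection, and $\bnu$ crosses every curve.
\end{proof}

Between steps $n$ and $n+1$, Proposition~\ref{Prop:sequences} gives
\begin{equation}\label{Eq:slit}
\zeta_{e_k}=\big(O(1/R_{n+2}),\,O(R_n)\big).
\end{equation}

\begin{lemma}\label{Lem:cylinders}
For large $n$, the curve $\alpha_{n,i}$ is the core of a maximal cylinder of area $u_{n,i}^2+o(1)$. The complement of these $g$ cylinders has area $O(1/n)$.
\end{lemma}

\begin{proof}
Use the presentation between steps $n$ and $n+1$. The strip of $b_i$ has area $|\hol(a_i)\times\hol(b_i)|=E_{n,i}$, so $S$ has area $\sum_iE_{n,i}$. By \eqref{Eq:hol} and \eqref{Eq:slit}, the cross product of any $\zeta_{e_k}$ with $\hol(a_i)$ or $\hol(b_i)$ is $O(1/n)$. So the strip of $a_i$ is a flat cylinder of area $E_{n,i}-O(1/n)$. Each boundary line of the strip of $b_i$ lies in a straight band of area $O(1/n)$ per period, so this strip also contains a flat cylinder of area $E_{n,i}-O(1/n)$. The lemma follows because the maximal cylinders of the disjoint curves $\alpha_{n,i}$ are disjoint.
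\end{proof}

\subsection{Intersection numbers and convergence}
Fix a large $p$, and call $\alpha_{p,i}$ and $\alpha_{p+1,i}$, $1\le i\le g$, the \emph{test curves}. A measure on $\nu$ is determined by its intersection numbers with them, by the following argument of Katok \cite{Kat}. The test curves are transverse to the oriented vertical foliation and form a basis of homology. So the difference of two measures with the same intersection numbers has zero periods. Its primitive is continuous and constant on leaves, and hence constant by minimality.

\begin{proposition}\label{Prop:converge}
There are linearly independent measures $\bnu_1,\dots,\bnu_{g-d}$ on $\nu$ such that $\alpha_{n,i}/Y_{n,i}\to\bnu_j$ in $\ML(S)$ whenever $i$ lies in the $j$th block.
\end{proposition}

\begin{proof}
The weighted curves $\alpha_{n,i}/Y_{n,i}$ have flat length tending to $1$ and horizontal length tending to $0$. So they form a precompact set whose limit points are measures on $\nu$, and it suffices to compute intersection numbers with test curves. Take $\gamma=\alpha_{p,l}$; the curves $\alpha_{p+1,l}$ are handled in the same way.

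Let $I_{n,i}=\I(\gamma,\alpha_{n,i})$. Two cylinder cores on a translation surface cross with constant sign. So \eqref{Eq:homology} shows that $I_n$ satisfies the same recursion as $Y_n$, starting from $I_p=0$ and the $l$th basis vector $I_{p+1}$. Put $\sigma_{n,i}=I_{n,i}/Y_{n,i}$. Then $\sigma_{n+1,i}$ is a weighted average of the numbers $\sigma_{n,k}$ and $\sigma_{n-1,i}$. For $k\ne i$, the weight of $\sigma_{n,k}$ is $\emul1/n$ if $(B_n)_{ik}=1$ and zero otherwise. The weight of $\sigma_{n-1,i}$ is $O(1/n^2)$. In particular
\[
0\le\sigma_{n,i}\le1/Y_{p+1,l}=O(W_{p,l}).
\]
For a block $\{i,k\}$, the difference $\sigma_{n,i}-\sigma_{n,k}$ is multiplied at step $n$ by a factor $1-\kappa_n'$, up to a summable error. Here $\kappa_n'\emul1/n$ for even $n$ and $\kappa_n'=0$ for odd $n$. So this difference tends to $0$.

Let $F_{n,j}$ be the sum of $I_{n+1,i}W_{n,i}+I_{n,i}W_{n+1,i}$ over the $j$th block. By what we have just shown and Proposition~\ref{Prop:sequences}, $F_{n,j}=\sigma_{n+1,i}+o(1)$ for each $i$ in that block. By \eqref{Eq:exchange}, with $I$ in place of $Y$, the number $F_{n,j}$ changes only at exceptional $n$, and then by $O(W_{p,l}/n)$. Hence it converges, which proves that $\bnu_j$ exists. Moreover, $F_{p,j}$ is $W_{p,l}$ if $l$ is in the $j$th block, and $0$ otherwise. So $\I(\gamma,\bnu_j)/W_{p,l}$ is $1+O(1/p)$ in the first case and $O(1/p)$ in the second. As $p$ is large, the $\bnu_j$ are independent.
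\end{proof}

\section{Limit set in the Thurston boundary}

The curves $\alpha_{n,i}$ do not form a pants decomposition, and they are not always short. We therefore need a substitute for Corollary~\ref{Cor:pants}.

\begin{lemma}\label{Lem:length}
Let $\gamma,\alpha_1,\dots,\alpha_g$ be cylinder cores, where the $\alpha_i$ are distinct, disjoint and not parallel to $\gamma$. Suppose that $C_{\alpha_i}$ has modulus $M_i\ge M_0>0$. Let $\ell_i=\Hyp(\alpha_i)$, let $N_i$ be the number of turns of a crossing of $C_{\alpha_i}$ in the direction of $\gamma$, and let $A$ be the area outside the cylinders $C_{\alpha_i}$. Then
\[
\Hyp(\gamma)=\sum_i\I(\gamma,\alpha_i)\Big[2\log\frac1{\ell_i}+\ell_iN_i\Big]+O(\mathcal E),
\qquad
\mathcal E=\frac{|\gamma|\sqrt A+\sum_i|\gamma\times\alpha_i|}{\area(C_\gamma)}.
\]
The constant depends only on $S$ and $M_0$.
\end{lemma}

\begin{proof}
Note that $\ell_i\le\pi/M_i=O(1)$, and that $\I(\gamma,\alpha_i)\le\mathcal E$ by \eqref{Eq:cross}. Let $\delta$ be the image of $\gamma$ under the multitwist that undoes $\lfloor N_i\rfloor$ turns about each $\alpha_i$. We claim that
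\begin{equation}\label{Eq:untwisted}
\Hyp(\delta)\le\sum_i2\I(\gamma,\alpha_i)\log\frac1{\ell_i}+O(\mathcal E).
\end{equation}
Each closed geodesic in $C_\gamma$ gives a representative of $\delta$: replace every crossing of $C_{\alpha_i}$ by two segments perpendicular to the core, joined by less than one turn of the middle circle. We average the hyperbolic lengths of these representatives across $C_\gamma$, whose width is $w=\area(C_\gamma)/|\gamma|$. There are three contributions.

The parts outside the cylinders contribute $O(\sqrt A/w)$, by \eqref{Eq:CS}. Next, let $V_i$ be the part of $C_{\alpha_i}$ within distance $M_0|\alpha_i|/4$ of its boundary, and let $\theta_i$ be the angle between $\gamma$ and $\alpha_i$. A family of geodesics of width $ds$ meets $\partial C_{\alpha_i}$ in disjoint arcs of length $ds/\sin\theta_i$. So the parts in $V_i$ contribute at most
\[
\frac{\sin\theta_i}{w}\int_{V_i}\rho=O\Big(\frac{|\alpha_i|\sin\theta_i}{w}\Big)=O(\mathcal E).
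\]
Finally, on $C_{\alpha_i}\setminus V_i$ we compare with the complete hyperbolic metric of the annulus $C_{\alpha_i}$. By the Schwarz lemma, each passage has length at most $2\log M_i+O(1)\le2\log(1/\ell_i)+O(1)$. This proves \eqref{Eq:untwisted}.

Inserting $\lfloor N_i\rfloor$ copies of the geodesic $\alpha_i$ at each of its crossings with the geodesic $\delta$ gives a representative of $\gamma$. This proves the upper bound.

For the lower bound, recall that the collars of the $\alpha_i$ are disjoint and have half-widths $\omega_i$ with $\sinh\omega_i=1/\sinh(\ell_i/2)$ \cite{Bus}. If a geodesic crosses $\alpha_i$ and its projection to the axis has length $D$, its passage through the collar has length $2r$, where $\sinh r=\sinh\omega_i\cosh(D/2)$. So $2r\ge2\log(1/\ell_i)+D-O(1)$. The twists of $\gamma$ and $\delta$ about $\alpha_i$ add up to at least $N_i-O(1)$. Therefore
\[
\Hyp(\gamma)+\Hyp(\delta)\ge\sum_i\I(\gamma,\alpha_i)\Big[4\log\frac1{\ell_i}+\ell_iN_i-O(1)\Big],
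\]
and we subtract \eqref{Eq:untwisted}.
\end{proof}

Let $T_s$ be the rectangular torus with sides $e^s$ and $e^{-s}$. Let $\ell(s)$ and $\ell'(s)$ be the hyperbolic lengths of the corresponding curves on $T_s$ minus a point.

\begin{lemma}\label{Lem:torus}
If $n\to\infty$ and $t-\log R_{n+1}\to s$, then $\Hyp_t(\alpha_{n,i})\to\ell(s)$ for every $i$.
\end{lemma}

\begin{proof}
Use the presentation between steps $n$ and $n+1$. The interior of the strip of $b_i$, together with the open side $\zeta_{a_i}$, is a flat torus with an arc removed. The lattice of the torus is spanned by $\hol(\alpha_{n,i})$ and $\hol(\alpha_{n+1,i})$, and the arc consists of the segments $\zeta_{e_{i-1}}$ and $\zeta_{e_i}$. At time $t$, the arc has length $o(1)$ by \eqref{Eq:slit}. By \eqref{Eq:hol}, the torus converges to $T_s$ after scaling by $1/u_{n,i}$. The Schwarz lemma, applied to the complements of smaller and smaller discs, gives
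\[
\limsup\Hyp_t(\alpha_{n,i})\le\ell(s),\qquad\limsup\Hyp_t(\alpha_{n+1,i})\le\ell'(s).
\]
By symmetry, the two geodesics on the punctured torus are perpendicular. The trace identity for their parabolic commutator then reads
\[
\sinh(\ell(s)/2)\sinh(\ell'(s)/2)=1.
\]
By the collar lemma, the same product is at least $1$ for the crossing geodesics $\alpha_{n,i}$ and $\alpha_{n+1,i}$ on $X_t$. So both upper bounds are limits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:continuum}]
For $x\in(1,\sqrt2)^d$, put
\[
\mu(x)=\sum_{j\le d}x_j\bnu_j+\sum_{j>d}\bnu_j.
\]
There is at least one singleton block, so $x\mapsto[\mu(x)]$ is a projective embedding by Proposition~\ref{Prop:converge}. We show that $\Lambda(X,\bnu)$ is the image of $K$.

Every sequence of times $t\to\infty$ has a subsequence for which there are integers $n=n(t)\to\infty$ such that $x_n\to x\in K$ and one of the following holds:
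\begin{enumerate}
\item[(a)] $t-\log R_{n+1}\to s\in\RR$;
\item[(b)] $t-\log R_n\to\infty$ and $\log R_{n+1}-t\to\infty$.
\end{enumerate}
Every $x\in K$ arises in this way, with $t=\log R_{n+1}$. So it is enough to prove that $X_t\to[\mu(x)]$ in both cases.

Let $\gamma$ be a test curve, and apply Lemma~\ref{Lem:length} at time $t$ with $\alpha_i=\alpha_{n,i}$. Put
\[
\tau=\frac{e^{2t}}{R_nR_{n+1}},\qquad M=\big(e^{2t}R_{n+1}^{-2}+e^{-2t}R_n^2\big)^{-1}.
\]
By \eqref{Eq:hol}, Proposition~\ref{Prop:sequences} and Lemma~\ref{Lem:cylinders}, for every $i$ we have
\[
\frac{h_t(\alpha_{n,i})}{v_t(\alpha_{n,i})}\sim\tau,\qquad M_i\sim M.
\]
Here the factors $u_{n,i}$ have cancelled. By \eqref{Eq:turns}, $N_i=(1+o(1))M\tau+o(1)$.

In case (a) we have $M\to e^{-2s}$ and $\tau\to\infty$, and $\ell_i\to\ell(s)$ by Lemma~\ref{Lem:torus}. Put $\lambda=\ell(s)M\tau$. In case (b) we have $M\to\infty$, and $\ell_i\sim\pi/M$ by Lemma~\ref{Lem:neck}(1). Put $\lambda=2\log M+\pi\tau$. In both cases $\lambda\to\infty$, $\lambda\gmul\tau$, and
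\[
2\log(1/\ell_i)+\ell_iN_i\sim\lambda\qquad\text{for every }i.
\]
For the error term, $|\gamma\times\alpha_{n,i}|=O(R_n)$, and Lemma~\ref{Lem:cylinders} gives
\[
|\gamma|\sqrt A=O(e^t/\sqrt n)=O(R_n\sqrt\tau).
\]
Thus $\mathcal E=o(R_n\lambda)$. By Proposition~\ref{Prop:converge} and \eqref{Eq:u},
\[
\frac{\Hyp_t(\gamma)}{R_n\lambda}=\sum_i\frac{Y_{n,i}}{R_n}\,\I\Big(\gamma,\frac{\alpha_{n,i}}{Y_{n,i}}\Big)+o(1)\longrightarrow\I(\gamma,\mu(x)).
\]
Every limit point of $X_t$ is a projective measure on $\nu$ by Lemma~\ref{Lem:contained}, and the test curves determine such measures. Hence $X_t\to[\mu(x)]$.
\end{proof}

\end{document}
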